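\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$ \bigskip}

\title{A Short Proof of the Basu--Merino Theorem on\\
Second Order Rational Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basu and Merino showed that each positive solution of
\[
x_{n+1}=\frac{\alpha+\beta\,x_n+\gamma\,x_{n-1}}{A+B\,x_n+C\,x_{n-1}}\,,
\quad n=0,1,2,\dots,
\]
where $A\geq 0$ and the other parameters are positive, tends to the
equilibrium or to a solution of prime period two. Their proof depends on very
large computer algebra calculations. We give a short, self-contained proof
that can be checked by hand. Its main step is an explicit Lyapunov function,
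which drops at each iteration by a positive multiple of
$(x_{n+1}-x_{n-1})^2$. The same proof covers $\gamma=0$.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}
\label{sec: intro}

The monograph of Kulenovi\'c and Ladas \cite{KL} is devoted to the equation
\begin{equation}
\label{eq: main}
x_{n+1}=\frac{\alpha+\beta\,x_n+\gamma\,x_{n-1}}{A+B\,x_n+C\,x_{n-1}}\,,
\quad n=0,1,2,\dots
\end{equation}
with nonnegative parameters; see also the survey \cite{ACL}. Several of its
special cases have proved difficult. Nussbaum \cite{N} used Maple to treat
$\alpha=A=0$. Hu, Li and Stevi\'c \cite{HLS} treated $\alpha=0$. Merino
\cite{M} completed the case $\gamma=B=0$ by combining computer algebra with
the invariant of Lyness' equation $x_{n+1}=(\alpha+x_n)/x_{n-1}$. Basu and
Merino then extended his method to obtain the following result, which had been
conjectured by Ladas and his collaborators.

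\begin{theorem}[{\cite[Theorems 1 and 2]{BM}}]
\label{th: BM}
Let $\alpha,\beta,\gamma,B,C>0$. Suppose that either $A>0$ and
$x_{-1},x_0\geq 0$, or $A=0$ and $x_{-1},x_0>0$. Then the solution $\{x_n\}$
of Eq.\eqref{eq: main} converges to the positive equilibrium or to a prime
period-two solution.
\end{theorem}

The proof in \cite{BM} first finds an attracting interval on which the
right-hand side of Eq.\eqref{eq: main} is monotonic in each variable. Of the
four possible patterns, the hard one is increasing in $x_n$ and decreasing in
$x_{n-1}$. It is divided into four parameter ranges, each with its own
argument. In one of these ranges the Lyness invariant is shown to decrease
after one, two or three iterations, and this requires a computer to inspect
polynomials, the largest of which has more than 365,000 terms. We know of no
earlier proof of Theorem \ref{th: BM} that avoids this computation.

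Here we replace the whole of the hard case by one algebraic identity, and we
obtain a slightly more general statement.

\begin{theorem}
\label{th: main}
Let $\alpha,\beta,B,C>0$ and $A,\gamma\geq 0$. Then each positive solution of
Eq.\eqref{eq: main} converges to the positive equilibrium or to a prime
period-two solution.
\end{theorem}

\begin{corollary}
\label{cor: gamma=0}
If $\alpha,\beta,B,C>0$, $A\geq 0$ and $\gamma=0$, then the positive
equilibrium of Eq.\eqref{eq: main} is globally asymptotically stable.
\end{corollary}

The corollary concerns the equations known as \#68 ($A=0$) and \#141 ($A>0$),
for which it was conjectured in \cite{KL}. The second is described in
\cite{BM} as reducible to the equation of \cite{M}. Lugo and Palladino
\cite{LP} could not confirm that reduction, and in 2012 they listed both
equations as open.

From now on the hypotheses of Theorem \ref{th: main} are in force, and
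solutions are positive unless otherwise stated. Dividing all six parameters by
$C$, we may assume $C=1$. Set
\[
p:=\frac{\beta}{B}\,,\qquad D_n:=A+B\,x_n+x_{n-1}.
\]
Then Eq.\eqref{eq: main} is equivalent to
\begin{equation}
\label{eq: E}
\tag{E}
\alpha=A\,x_{n+1}+B\,x_n\,(x_{n+1}-p)+x_{n-1}\,(x_{n+1}-\gamma),
\quad n=0,1,2,\dots
\end{equation}
The positive equilibrium $\overline{x}$ is the only positive root of
$(B+1)\,x^2+(A-\beta-\gamma)\,x=\alpha$.

Several ideas in the proof come from earlier work. Comparing the upper and
lower limits of a solution is a standard technique \cite{KL}. The use of the
invariant of an integrable equation to control Eq.\eqref{eq: main} comes from
\cite{M} and \cite{BM}. Our invariant belongs to the family of Quispel,
Roberts and Thompson (QRT) \cite{QRT}, and Inoue, Takahashi and Matsukidaira
\cite{ITM} have constructed dissipative maps that have QRT invariants as
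Lyapunov functions. The new ingredient is the choice of the integrable
equation: in place of Lyness' equation we take the one obtained by
symmetrizing Eq.\eqref{eq: E} in $x_{n-1}$ and $x_{n+1}$.

Section \ref{sec: literature} recalls two known facts, with proofs. In Section
\ref{sec: interval} we show that a nonconvergent solution eventually stays
between $p$ and $\gamma$. Section \ref{sec: Lyapunov} contains the Lyapunov
function, and Section \ref{sec: proof} assembles the proofs of the main
results.

\section{Results from the Literature}
\label{sec: literature}

The first fact is a standard calculation from \cite{KL}.

\begin{lemma}
\label{lemma: period two}
If $s,t,s,t,\dots$ is a solution of Eq.\eqref{eq: E}, then either
$s=t=\overline{x}$ or $s+t=\gamma-A-\beta$.
\end{lemma}
\begin{proof}
We have $s\,(A+Bt+s)=\alpha+\beta t+\gamma s$, and the same relation with $s$
and $t$ exchanged. Their difference is $(s-t)(s+t+A+\beta-\gamma)=0$.
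\end{proof}

The second is a version for Eq.\eqref{eq: E} of the theorem of Camouzis and
Ladas \cite{CL} on eventual monotonicity of the even and odd terms.

\begin{lemma}
\label{lemma: CL}
If $p<x_n<\gamma$ for all $n$, then the solution $\{x_n\}$ converges to
$\overline{x}$ or to a prime period-two solution.
\end{lemma}
\begin{proof}
Subtracting Eq.\eqref{eq: E} at index $n-2$ from Eq.\eqref{eq: E} at index $n$
gives
\[
D_n\,(x_{n+1}-x_{n-1})
=B\,(p-x_{n-1})(x_n-x_{n-2})+(\gamma-x_{n-1})(x_{n-1}-x_{n-3}).
\]
Thus $e_n:=(-1)^n(x_{n+1}-x_{n-1})$ satisfies
\[
D_n\,e_n=B\,(x_{n-1}-p)\,e_{n-1}+(\gamma-x_{n-1})\,e_{n-2},\quad n\geq 2,
\]
in which all three coefficients are positive. If two consecutive terms of
$\{e_n\}$ are both nonnegative, or both nonpositive, then so are all later
terms. If this never happens, the signs alternate. In either case $\{x_{2n}\}$
and $\{x_{2n+1}\}$ are eventually monotonic, so they have limits
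$s,t\in[p,\gamma]$. By continuity, $s,t,s,t,\dots$ is a solution.
\end{proof}

\section{An Interval That Attracts Nonconvergent Solutions}
\label{sec: interval}

Fix a solution $\{x_n\}$, and let $m:=\liminf x_n$ and $M:=\limsup x_n$. The
purpose of this section is to locate these two numbers.

\begin{proposition}
\label{prop: interval}
If $m<M$, then $\min\{p,\gamma\}<m$ and $M<\max\{p,\gamma\}$.
\end{proposition}

We begin with boundedness.

\begin{lemma}
\label{lemma: bounded}
$0<m\leq M<\infty$.
\end{lemma}
\begin{proof}
Let $R:=\max\{p,\gamma\}$. Since $0\leq\beta x_n+\gamma x_{n-1}\leq R\,D_n$,
\begin{equation}
\label{eq: bounds}
\frac{\alpha}{D_n}\ \leq\ x_{n+1}\ \leq\ \frac{\alpha}{D_n}+R .
\end{equation}
Let $n\geq 0$. If $x_n\geq 1$ then $x_{n+1}\leq \alpha/B+R$, so one of $x_n$,
$x_{n+1}$ is at most $K:=1+\alpha/B+R$. Also, $x_j\leq K$ implies
\[
x_{j+2}\ \geq\ \frac{\alpha+\beta\,x_{j+1}}{A+K+B\,x_{j+1}}
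\ \geq\ \varepsilon:=\min\left\{\frac{\alpha}{A+K}\,,\,p\right\}.
\]
Hence one of $x_{n+2}$, $x_{n+3}$ is at least $\varepsilon$, and
$D_{n+3}\geq\varepsilon\min\{1,B\}$. The upper estimate in \eqref{eq: bounds}
now shows that $\{x_n\}$ is bounded. Then $\{D_n\}$ is bounded too, and the
lower estimate gives $m>0$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop: interval}.}
Pass to the limit in Eq.\eqref{eq: E} along subsequences on which $x_n$ and
$x_{n-1}$ converge and $x_{n+1}$ tends to $M$, respectively to $m$. We obtain
$s,t,s',t'\in[m,M]$ such that
\begin{align}
\alpha&=A\,M+B\,s\,(M-p)+t\,(M-\gamma), \label{eq: M}\\
\alpha&=A\,m+B\,s'\,(m-p)+t'\,(m-\gamma). \label{eq: m}
\end{align}

Suppose that $p,\gamma\geq m$. Using $s',t'\geq m$ in \eqref{eq: m}, and then
$m\leq s,t\leq M$ and \eqref{eq: M}, we get
\[
\frac{\alpha}{m}\ \leq\ A+B\,(m-p)+(m-\gamma)
\ \leq\ A+B\left(s-\frac{p\,s}{M}\right)+\left(t-\frac{\gamma\,t}{M}\right)
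\ =\ \frac{\alpha}{M}\,.
\]
This is impossible, because $\alpha>0$ and $m<M$.

Suppose that $p,\gamma\leq M$. Then \eqref{eq: M} gives
$\alpha\geq A\,m+B\,m\,(M-p)+m\,(M-\gamma)$. Subtracting \eqref{eq: m}, we get
\[
0\ \geq\ B\,\bigl[\,m\,(M-s')+p\,(s'-m)\,\bigr]
+\bigl[\,m\,(M-t')+\gamma\,(t'-m)\,\bigr].
\]
The second bracket is nonnegative. The first is positive, since $m,p>0$ and
$m<M$. This is again a contradiction.
\hfill$\Box$

\section{The Equation (E) with $\gamma<p$}
\label{sec: Lyapunov}

This section contains the main step of the proof.

\begin{proposition}
\label{prop: Lyapunov}
Let $\gamma<a_1\leq a_2<p$. A solution of Eq.\eqref{eq: E} with all its terms
in $[a_1,a_2]$ converges to $\overline{x}$.
\end{proposition}

Define the constants
\[
b:=\frac{B}{2}\,,\qquad c:=p\,(A+p-\gamma)-\alpha\,,\qquad
k:=p+\frac{A+\beta-\gamma}{2}\,,
\]
and, for $X^2,Y^2<c$, the function
\begin{equation}
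\label{eq: V}
V(X,Y):=\frac{k-(1-b)\,Y}{c-Y^2}\cdot\frac{k-b\,Y-X}{c-X^2}
\ -\ \frac{b\,(1-b)}{c-Y^2}\,.
\end{equation}
Over a common denominator this reads
\[
V(X,Y)=\frac{k^2-k\,(X+Y)+(1-b)\,XY+b\,(1-b)\,(X^2+Y^2-c)}{(c-X^2)(c-Y^2)}\,,
\]
and therefore
\begin{equation}
\label{eq: symmetric}
V(X,Y)=V(Y,X).
\end{equation}

\begin{lemma}
\label{lemma: identity}
Consider a solution with all its terms in $(\gamma,p)$. Let
$(x,y,z)=(x_{n-1},x_n,x_{n+1})$ and $(X,Y,Z)=(p-x,\,p-y,\,p-z)$, where
$n\geq 0$. Then
\begin{equation}
\label{eq: denominators}
c-X^2\ >\ (x-\gamma)(p-x)\ >\ 0,
\end{equation}
the same holds for $(y,Y)$ and $(z,Z)$, and
\begin{equation}
\label{eq: key}
V(X,Y)-V(Y,Z)=
\frac{\bigl(k-(1-b)\,Y\bigr)\,(A+\gamma+B\,y)}{2\,(c-X^2)(c-Y^2)(c-Z^2)}
\ (X-Z)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Eq.\eqref{eq: E} says that $\alpha=A\,(p-Z)-B\,y\,Z+(p-X)(p-\gamma-Z)$, that is,
\begin{equation}
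\label{eq: XZ}
c+XZ=(p-\gamma)\,X+(p+A+B\,y)\,Z .
\end{equation}
Subtracting $X^2+XZ$ from both sides gives
\[
c-X^2=(x-\gamma)\,X+(x+A+B\,y)\,Z .
\]
Since $Z>0$, this proves \eqref{eq: denominators}. As $n$ is arbitrary, the
inequality holds for every term of the solution.

Put $\sigma:=k-b\,Y$. Since $B\,Y=\beta-B\,y$, we have
$\sigma=p+\frac12(A-\gamma+B\,y)$, which is the mean of the coefficients of
$X$ and $Z$ on the right of \eqref{eq: XZ}. So \eqref{eq: XZ} may be written as
\begin{equation}
\label{eq: symmetrized}
\sigma\,(X+Z)-c-XZ=\tfrac12\,(A+\gamma+B\,y)\,(X-Z).
\end{equation}
By \eqref{eq: symmetric}, $V(Y,Z)=V(Z,Y)$. Hence \eqref{eq: V} gives
\begin{align*}
V(X,Y)-V(Y,Z)
&=\frac{k-(1-b)\,Y}{c-Y^2}
\left(\frac{\sigma-X}{c-X^2}-\frac{\sigma-Z}{c-Z^2}\right)\\[1ex]
&=\frac{k-(1-b)\,Y}{c-Y^2}\cdot
\frac{(X-Z)\,\bigl(\sigma\,(X+Z)-c-XZ\bigr)}{(c-X^2)(c-Z^2)}\,,
\end{align*}
and \eqref{eq: key} follows from \eqref{eq: symmetrized}.
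\end{proof}

Relation \eqref{eq: symmetrized} explains the choice of $V$. If its right-hand
side is replaced by zero, it becomes the symmetric QRT recurrence
$c+XZ=(k-b\,Y)(X+Z)$, and $V$ is an invariant of that recurrence.
\bigskip

\noindent{\bf Proof of Proposition \ref{prop: Lyapunov}.}
By \eqref{eq: denominators}, for all $n$,
\[
0\ <\ (a_1-\gamma)(p-a_2)\ <\ c-(p-x_n)^2\ \leq\ c .
\]
So the sequence $V_n:=V(p-x_{n-1},\,p-x_n)$ is well defined and bounded. In
the notation of Lemma \ref{lemma: identity}, $y>\gamma\geq 0$ and $Y>0$, so
\[
k-(1-b)\,Y\ =\ y+\frac{A+\beta-\gamma}{2}+b\,Y\ >\ \frac{\beta}{2}\,.
\]
Also $A+\gamma+B\,y\geq B\,a_1>0$. Therefore \eqref{eq: key} yields
\[
V_n-V_{n+1}\ \geq\ \frac{\beta\,B\,a_1}{4\,c^3}\,(x_{n+1}-x_{n-1})^2 .
\]
Thus $\{V_n\}$ is nonincreasing, hence convergent, and $x_{n+1}-x_{n-1}\to 0$.

Let $(s,t)$ be the limit of any convergent subsequence of the bounded sequence
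$\{(x_{n-1},x_n)\}$. Along the same subsequence
$(x_{n+1},x_{n+2})\to(s,t)$, so $s,t,s,t,\dots$ is a solution. Since
$s+t>\gamma$, Lemma \ref{lemma: period two} gives $s=t=\overline{x}$. Hence
$x_n\to\overline{x}$.
\hfill$\Box$

\section{Proofs of the Main Results}
\label{sec: proof}

\noindent{\bf Proof of Theorem \ref{th: main}.}
By Lemma \ref{lemma: bounded}, $0<m\leq M<\infty$. If $m=M$, the solution has
a positive limit, which must be $\overline{x}$. Suppose $m<M$. By Proposition
\ref{prop: interval}, after finitely many terms are discarded, the solution
lies in a compact interval strictly between $p$ and $\gamma$. If $\gamma<p$,
Proposition \ref{prop: Lyapunov} contradicts $m<M$. So $p<\gamma$, and Lemma
\ref{lemma: CL} gives the conclusion.
\hfill$\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{th: BM}.}
Under either hypothesis the solution is well defined, and $x_n>0$ for
$n\geq 1$ because $\alpha>0$. Apply Theorem \ref{th: main} with initial values
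$x_1$, $x_2$.
\hfill$\Box$
\bigskip

\noindent{\bf Proof of Corollary \ref{cor: gamma=0}.}
When $\gamma=0$, Lemma \ref{lemma: period two} excludes prime period-two
solutions, so $\overline{x}$ attracts all positive solutions by Theorem
\ref{th: main}. Put $D:=A+(B+1)\,\overline{x}$. The linearization at
$\overline{x}$ has characteristic polynomial $\lambda^2-t_1\lambda+t_2$, where
$t_1=(\beta-B\,\overline{x})/D$ and $t_2=\overline{x}/D\in(0,1)$. Since
$D>B\,\overline{x}$ and $D=\beta+\alpha/\overline{x}>\beta$, we have
$|t_1|<1$. Thus $|t_1|<1+t_2<2$, which is the Schur--Cohn condition for both
roots to lie in the open unit disk. So $\overline{x}$ is locally
asymptotically stable as well.
\hfill$\Box$

\end{document}
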